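# Predicting track-vetoed two-photon $W^+W^-$ production from di-lepton data without a gap survival factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-photon production of $W$ pairs is selected at the LHC by vetoing extra tracks. Predictions either model the fraction of events that survive the veto, or assume that it is the same as for lepton pairs. We derive a sharp bound on the error of that assumption. For quasi-real photons, if lepton pairs of given mass and rapidity survive with probability $S$, any other final state survives with a probability within $|A|\sin(\pi S)/\pi$ of $S$, where $A$ is its linear polarization asymmetry. The bound includes single and double dissociation, and holds for any eikonal absorption that is insensitive to the orientation of the proton remnants. For $W$ pairs and a benchmark mass spectrum the error is at most about 2%, or 1% if absorption decreases with impact parameter. When one photon is highly virtual, $Z$ exchange makes the two processes differ, and we give a di-lepton event weight that accounts for this in the high-energy limit. The resulting prediction requires neither a fitted double-dissociative fraction nor a model of the proton opacity.

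---

Photon fusion into $W$ pairs has been observed by both ATLAS [1] and CMS [2], and its interpretation is now limited by theory. The latest CMS fiducial cross section, $3.96^{+0.53}_{-0.51}$ fb, is compared with a prediction of $3.87\pm0.77$ fb. The inclusive photon parton distribution function (PDF) is not the obstacle, since the LUXqed method fixes it at the percent level [3]. The difficulty is the requirement of no additional tracks, which makes the rate sensitive to the fragmentation of the protons and to their soft rescattering.

This requirement has been treated in several ways. CMS [4] and ATLAS [1] measured an effective photon-photon luminosity with lepton pairs and applied it to $W$ pairs. Obul *et al.* [5] compared the CMS result with photon PDFs through the model

$$\sigma=\sigma_{\rm el}+\sigma_{\rm SD}+f\,\sigma_{\rm DD},\tag{1}$$

in which all elastic and single-dissociative (SD) events pass the veto, together with a fraction $f$ of the double-dissociative (DD) ones. Using LUXqed, they obtained $f<0.08$ at 95% confidence level. Harland-Lang, Khoze and Ryskin calculated the survival probabilities in an eikonal model [6], an approach developed further in SuperChic [7,8]. Remnant fragmentation was studied in Ref. [9]. The most complete calculation for $W$ pairs is that of Bailey and Harland-Lang [10]. CMS assigns survival uncertainties of 1%, 10% and 50% to its elastic, SD and DD components [2].

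Calibrating with lepton pairs would avoid these uncertainties, but there are two known objections. First, absorption depends on the helicity structure of the hard process [7], and massless lepton pairs probe only photon pairs with $J_z=\pm2$ [11,12]. For elastic collisions this dependence is described by separate luminosities for parallel and perpendicular polarizations, which have been computed for particular absorption profiles [13]. Second, at large photon virtuality $W$ pairs receive $Z$-exchange contributions that are much smaller for leptons [10].

In this paper we address both objections. We bound the first effect simultaneously for all absorption profiles and all dissociation spectra, and show that the bound is attained. We then calculate the second effect in the high-energy limit, as a weight to be applied to the measured di-lepton events. To our knowledge, neither the bound nor this weighting has been given before. We work at leading order in the electroweak couplings and write $m=m_W$.

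The CMS analysis at 8 TeV [4] sets the scale of the problem. For di-lepton masses above 160 GeV, the observed yield with no extra tracks was $F=4.10\pm0.43$ times the elastic prediction. The simulation gave $F=7.71\pm0.57$ without rescattering, and $F=4.39\pm0.48$ when the DD events were removed. We therefore use $4.10/7.71=0.53$ as a representative survival probability. It enters only our numerical examples.

Consider first photons with transverse momenta much smaller than $m$. We fix the mass $M$ and rapidity $Y$ of the central system $X$, integrate over its transverse momentum, and write $d\sigma_X$ for $d\sigma_X/dM^2dY$. The amplitude to produce $X$ together with a hadronic state $h$ has the form $\sum_{jk}\mathcal M_{jk}(X)\,T_{jk}(h)$, where $j,k$ label the photon polarizations.

Summing $TT^\dagger$ over the states $h$ that pass the veto gives a positive $4\times4$ matrix $\rho$, which does not depend on $X$. The rejected states give another positive matrix. By collinear factorization the two add up to $\mathcal L/4$ times the identity, where $\mathcal L=f_\gamma(x_1)f_\gamma(x_2)/s$ is the inclusive luminosity.

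Under rotations about the beam axis and reflections in planes containing it, the polarization states form three inequivalent irreducible representations. These are $(xx+yy)/\sqrt2$ and $(xy-yx)/\sqrt2$, both with $J_z=0$, and the $J_z=\pm2$ doublet. We label them $+$, $-$ and $2$. The unpolarized beams and the veto respect these symmetries, so $\rho$ is a multiple of the identity on each. Hence

$$d\sigma_X=\mathcal L_+\sigma_++\mathcal L_-\sigma_-+\mathcal L_2\sigma_2,\qquad 0\le \mathcal L_\pm\le\frac{\mathcal L}{4},\quad 0\le\mathcal L_2\le\frac{\mathcal L}{2},\tag{2}$$

where $\sigma_\pm$ and $\sigma_2$ are the $\gamma\gamma\to X$ cross sections in these states. We define

$$\bar\sigma=\frac{\sigma_++\sigma_-+2\sigma_2}{4},\qquad \Delta=\frac{\sigma_+-\sigma_-}{4},\qquad A=\frac{\Delta}{\bar\sigma},$$

so that $\bar\sigma$ is the unpolarized cross section. For massless leptons at wide angles, $\sigma_\pm=0$. The measured effective luminosity is therefore

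$$\mathcal L_{\rm eff}\equiv\frac{d\sigma_{\ell\ell}}{\bar\sigma_{\ell\ell}}=2\mathcal L_2\equiv S\,\mathcal L,\qquad 0\le S\le1.\tag{3}$$

Lepton pairs do not measure $\mathcal L_\pm$, so some dynamical input is needed. We use only the following hypothesis.

*(H) The two beams are independent, rotationally invariant ensembles of configurations $\lambda_1$ and $\lambda_2$. In each configuration the photon is linearly polarized. An event passes the veto with a probability $w(\lambda_1,\lambda_2)\in[0,1]$, which is otherwise arbitrary.*

This holds when the photons are treated as unpolarized. It also holds in models with frozen transverse positions of the charges, because each configuration then produces a real electric field vector. We now show that it holds in multichannel eikonal models as well, including the interference between different remnant states.

In the eikonal picture, each proton fluctuates into a photon and a remnant, and the two remnants scatter at fixed transverse positions. Let $|\Psi^j(\mathbf b)\rangle$ be the state of the remnant, elastic or dissociated, when the photon has polarization $j$ and displacement $\mathbf b$ from it. The photons meet at a point, so the remnants are separated by $B=|\mathbf b_1-\mathbf b_2|$. If $U$ describes their scattering and fragmentation, and $\Pi$ projects on the accepted states, the veto is represented by $V(B)=U^\dagger\Pi U$, with $0\le V\le1$. Then

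$$\rho_{jk,j'k'}=\int d^2b_1\,d^2b_2\;\langle\Psi_1^{j'}\Psi_2^{k'}|V(B)|\Psi_1^{j}\Psi_2^{k}\rangle,\tag{4}$$

averaged over the proton spins.

We call $V$ insensitive to orientation if it commutes with the reflection of either remnant in any plane containing that remnant's line of flight. This is the case for any number of spin-independent Good–Walker states [14] with arbitrary opacities, combined with any azimuth-independent veto on the fragments.

Choose the polarizations of photon 1 along and perpendicular to $\mathbf b_1$. They are respectively even and odd under reflection in the plane of $\mathbf b_1$ and the beam. Quantize the spin of proton 1 normal to this plane, so that the proton is an eigenstate of the reflection. Emission conserves parity, so the two corresponding remnant states have opposite eigenvalues, and $V$ cannot connect them. The same argument applies to beam 2, and the integrand of Eq. (4) is therefore diagonal in these linear polarizations. This is (H), with $\lambda=(\mathbf b,j)$, ensemble weight $\|\Psi^j(\mathbf b)\|^2$, and $w$ equal to the normalized expectation value of $V$.

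We can now derive the bound. Two linear polarizations at relative angle $\phi$ have probabilities $\tfrac12\cos^2\phi$ and $\tfrac12\sin^2\phi$ to be in the $+$ and $-$ states. They have probability exactly $\tfrac12$ to be in the doublet, whatever the angle. Thus $\mathcal L_++\mathcal L_-=\mathcal L_2$ for every $w$, and

$$d\sigma_X=\mathcal L\,(S\bar\sigma+C\Delta),\qquad S=\langle w\rangle,\quad C=\langle w\cos2\phi\rangle,\tag{5}$$

where the averages are taken before the veto. In particular, the di-lepton sample measures the full unpolarized luminosity after absorption, even though its $J_z=0$ amplitudes vanish.

Before the veto, $\phi$ is uniformly distributed, because the beams are independent and rotationally invariant. Set $c=\cos\pi S$. Since $0\le w\le1$,

$$w\,(\cos2\phi-c)\le\max(\cos2\phi-c,\,0).$$

Averaging both sides gives

$$C-cS\le\frac1\pi\int_0^{\pi S}(\cos t-c)\,dt=\frac{\sin\pi S}{\pi}-cS.$$

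Replacing $\phi$ by $\phi+\pi/2$ gives the same bound on $-C$. This argument is an instance of the bathtub principle [15]. Combining it with Eqs. (3) and (5), we obtain our main result,

$$\boxed{\;\left|\frac{d\sigma_X}{\mathcal L_{\rm eff}\,\bar\sigma}-1\right|\le|A|\,\frac{\sin\pi S}{\pi S}.\;}\tag{6}$$

Accepting exactly those events with $\pm\cos2\phi>c$ attains the two extremes, so the bound cannot be improved under (H). A veto acting on each remnant separately may be absorbed into the two ensembles. Equation (6) therefore also holds when $S$ refers to the rescattering losses alone.

A further bound holds if $V(B)$ is non-decreasing in $B$, as it is for opacities that fall with impact parameter. Two reflections make a rotation, so $V$ commutes with rotations of either remnant. At fixed $|\mathbf b_1|$, $|\mathbf b_2|$ and polarization labels, $w$ then depends on the angle $\psi\in[0,\pi]$ between $\mathbf b_1$ and $\mathbf b_2$ only through $B$, and is non-decreasing in $\psi$. Also $\cos2\phi=\pm\cos2\psi$. Integration by parts gives

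$$\left|\frac1\pi\int_0^\pi w\cos2\psi\,d\psi\right|=\frac1{2\pi}\left|\int\sin2\psi\,dw\right|\le\frac1{2\pi},\qquad\text{so that}\quad|C|\le\frac1{2\pi}.\tag{7}$$

Near $S=1/2$ this halves the right-hand side of Eq. (6).

To apply these bounds to $W$ pairs, let $u=4m^2/M^2$, $\beta=\sqrt{1-u}$ and $D=1-\beta^2\cos^2\theta$, where $\theta$ is the production angle. The known tree-level polarized cross sections [16] are, in our basis,

$$\frac{d(\sigma_+,\ \sigma_-,\ \sigma_2)}{d\cos\theta}=\frac{2\pi\alpha^2\beta}{M^2D^2}\Big(16\beta^2+6u^2,\;\;16\beta^2,\;\;16-16(D-u)+3(D-u)^2\Big).\tag{8}$$

It follows that $d\Delta/d\bar\sigma=3u^2/N$, with $N=32+6u^2-(16+6u)D+3D^2$. Since $N$ decreases with $D$ for $D\le1$,

$$0\le A\le\frac{3u^2}{19-6u+6u^2}\le\frac3{19}\tag{9}$$

for any cut on the production angle. The asymmetry is small at threshold and falls as $M^{-4}$. For $S=0.53$, the error allowed by Eq. (6) is below 9.5% at threshold and below 0.9% for all $M>300$ GeV.

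For the total rate, angular integration gives

$$\begin{aligned}\bar\sigma&=\sigma_\infty\left[\beta\left(1+\frac{3u}{16}+\frac{3u^2}{16}\right)-\frac{3u^2}{16}\left(1-\frac u2\right)\Lambda\right],\\ \Delta&=\sigma_\infty\,\frac{3u^2}{32}\left(\beta+\frac u2\Lambda\right),\end{aligned}\tag{10}$$

where $\sigma_\infty=8\pi\alpha^2/m^2$ and $\Lambda=\ln[(1+\beta)/(1-\beta)]$. Integrating Eq. (5) over $M^2$ and $Y$, and using $|C|\le1/\pi$, we find

$$\left|\frac{\sigma_{WW}}{\int\mathcal L_{\rm eff}\,\bar\sigma}-1\right|\le\frac{1}{\pi\bar S}\,\frac{\int\mathcal L\,\Delta}{\int\mathcal L\,\bar\sigma},\qquad \bar S=\frac{\int\mathcal L_{\rm eff}\,\bar\sigma}{\int\mathcal L\,\bar\sigma}.\tag{11}$$

This allows any dependence of the absorption on mass and rapidity. Under the condition of Eq. (7), the right-hand side is halved.

As a benchmark, take a rapidity-integrated luminosity proportional to $dM^2/M^4$, which is uniform in $u$. The required integrals are Euler beta functions,

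$$\int_0^1u^k\beta\,du=\mathrm B(k+1,\tfrac32),\qquad\int_0^1u^k\Lambda\,du=\frac{\mathrm B(k+1,\frac12)}{k+1}.$$

They give $\int\bar\sigma\,du=7\sigma_\infty/10$ and $\int\Delta\,du=\sigma_\infty/40$, whose ratio is $1/28$. With $\bar S=0.53$, the bound in Eq. (11) is **2.1%**, or **1.1%** for monotonic absorption. For the much steeper spectrum $dM^2/M^6$, the ratio is $18/301$ and the bounds are 3.6% and 1.8%. These power laws are illustrations rather than fits, and Eq. (11) can be evaluated with any photon PDF.

Hypothesis (H) is essential for this accuracy. In the same benchmark, $J_z=0$ states supply a fraction $109/252$ of the unpolarized rate. Equation (2) alone would allow the true cross section to lie anywhere between 0.57 and 1.38 times the di-lepton prediction.

Next we consider events in which one photon is highly virtual. The central system then has a large transverse momentum $\mathbf q$, balanced by a quark, and $Q=|\mathbf q|$ is measured in each di-lepton event. We take the limit in which the squared energy $\hat s$ of the quark and the quasi-real photon is much larger than $M^2+Q^2$. The track veto favors this region because it requires the recoiling quark to be forward.

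In this limit the quark acts as an eikonal source of photon and $Z$ fields, and the light-front method of Ref. [17] applies. (Photon wave functions with $W$ constituents were used for $\gamma\gamma\to ZZ$ in Ref. [18].) We choose the light-cone gauge with gauge vector along the quark momentum, in which emission from the quark line is suppressed by a power of $\hat s$. The quasi-real photon splits into a pair with momentum fractions $z$ and $\bar z=1-z$ and transverse momenta $\pm\mathbf k$. One member then absorbs $\mathbf q$, keeping its momentum fraction and light-cone helicity.

The wave function of the pair is proportional to $\sqrt{z\bar z}\,\Gamma(\mathbf k)/(\mathbf k^2+m^2)$. Up to phases, the splitting vertices for transverse (T) and longitudinal (L) bosons are [19]

$$\begin{aligned}\Gamma_{TT}&=2e\left[(\mathbf k\cdot\boldsymbol\epsilon)(\boldsymbol\epsilon_1\cdot\boldsymbol\epsilon_2)-\frac{(\mathbf k\cdot\boldsymbol\epsilon_1)(\boldsymbol\epsilon\cdot\boldsymbol\epsilon_2)}{z}-\frac{(\mathbf k\cdot\boldsymbol\epsilon_2)(\boldsymbol\epsilon\cdot\boldsymbol\epsilon_1)}{\bar z}\right],\\ \Gamma_{LL}&=2e\,\mathbf k\cdot\boldsymbol\epsilon,\qquad\Gamma_{LT}=\frac{2em}{z}\,\boldsymbol\epsilon\cdot\boldsymbol\epsilon_2,\qquad\Gamma_{TL}=\frac{2em}{\bar z}\,\boldsymbol\epsilon\cdot\boldsymbol\epsilon_1,\end{aligned}\tag{12}$$

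where $\boldsymbol\epsilon$, $\boldsymbol\epsilon_1$ and $\boldsymbol\epsilon_2$ are the linear polarizations of the photon, $W^+$ and $W^-$. Averaged over $\boldsymbol\epsilon$ and summed over $\boldsymbol\epsilon_{1,2}$, their squares are $2e^2$ times

$$\frac{2\mathbf k^2(1-z\bar z)^2}{(z\bar z)^2},\qquad \mathbf k^2,\qquad\frac{2m^2}{z^2},\qquad\frac{2m^2}{\bar z^2}.$$

Let the quark have charge $e_q$ and weak isospin $T_q$. For a particle of unit positive charge and weak isospin $t$, adding $Z$ exchange multiplies the photon-exchange amplitude by

$$\kappa_t=1+\frac{Q^2}{Q^2+m_Z^2}\,\frac{(T_q-e_qs_W^2)(t-s_W^2)}{e_qs_W^2c_W^2}.\tag{13}$$

Its antiparticle couples with the opposite sign. A transverse $W^+$ has $t=1$. A longitudinal $W^+$ couples through its Goldstone component and has $t=\tfrac12$. The two lepton chiralities have $t=\tfrac12$ and $t=0$.

Let the final transverse momenta be $\mathbf k_1$ and $\mathbf k_2=\mathbf q-\mathbf k_1$, and set $d_i=\mathbf k_i^2+m^2$. For constituents with isospin labels $t_1$ and $t_2$, the two scatterings add to an amplitude proportional to

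$$\frac{e_q\sqrt{z\bar z}}{Q^2}\left[\kappa_{t_1}\frac{\Gamma(-\mathbf k_2)}{d_2}-\kappa_{t_2}\frac{\Gamma(\mathbf k_1)}{d_1}\right].$$

Squaring, removing the common factor, and writing $\boldsymbol\Phi=\mathbf k_1/d_1+\mathbf k_2/d_2$, we obtain

$$\begin{aligned}I_{WW}={}&\left[\frac{2(1-z\bar z)^2}{z\bar z}\,\kappa_1^2+z\bar z\,\kappa_{1/2}^2\right]\boldsymbol\Phi^2\\&+2m^2\left[\frac{\bar z}{z}\left(\frac{\kappa_{1/2}}{d_2}-\frac{\kappa_1}{d_1}\right)^2+\frac{z}{\bar z}\left(\frac{\kappa_1}{d_2}-\frac{\kappa_{1/2}}{d_1}\right)^2\right],\\[4pt] I_{\ell\ell}={}&\frac{\kappa_0^2+\kappa_{1/2}^2}{2}\,(z^2+\bar z^2)\,\frac{Q^2}{\mathbf k_1^2\,\mathbf k_2^2}.\end{aligned}\tag{14}$$

The lepton result follows by replacing the scalar splitting factor $z\bar z$ with $z^2+\bar z^2$, and using at $m=0$ the identity

$$\boldsymbol\Phi^2+m^2\left(\frac1{d_1}-\frac1{d_2}\right)^2=\frac{Q^2}{d_1d_2}.\tag{15}$$

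To fix the pair mass, put $\mathbf k_1=\mathbf p+z\mathbf q$, so that $\mathbf p^2=z\bar zM^2-m^2$, with $m=0$ for leptons. Then $d^2p=\tfrac12z\bar z\,dM^2d\varphi$, where $\varphi$ is the azimuth of $\mathbf p$. The rate for either process is thus a common factor times

$$\sigma_X^*(M,Q)=\frac{\alpha^2M^2}{Q^2}\int dz\,d\varphi\;z\bar z\,I_X.\tag{16}$$

As a check, let $Q\to0$. The azimuthal averages of $\boldsymbol\Phi^2$ and $(1/d_1-1/d_2)^2$ become $Q^2(\mathbf p^4+m^4)/d^4$ and $2Q^2\mathbf p^2/d^4$, with $d=z\bar zM^2$. Setting $z=(1+\beta\cos\theta)/2$ gives $d\sigma^*_{WW}/d\cos\theta=\pi\alpha^2\beta N/(M^2D^2)$, which is the unpolarized average of Eq. (8).

At fixed momenta of the central system and the incoming quark, the hadronic state is the same for both processes. The probability that its fragmentation and rescattering produce no tracks therefore cancels in their ratio. The hard emission is local on the scale of the proton radius $r_p$, so absorption does not correlate the direction of $\mathbf q$ with the polarization of the other photon, up to powers of $1/(Qr_p)$. We conclude that

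$$\sigma_{WW}=\int dM^2\,dY\,dQ^2\;\frac{d\sigma_{\ell\ell}}{dM^2\,dY\,dQ^2}\;R,\qquad R=\frac{\sum_qn_q\,\sigma^*_{WW}}{\sum_qn_q\,\sigma^*_{\ell\ell}},\tag{17}$$

where $\sigma^*_{\ell\ell}$ includes the di-lepton cuts. If those cuts are symmetric under reflection of the lepton rapidities about $Y$, one need not know which beam supplied the virtual photon.

Here $n_q$ is the share of each flavor and chirality in the $e_q^2$-weighted flux of accepted quarks and antiquarks. Parity makes the two chiralities equally likely, so the only hadronic input is the ratio of down-type to up-type quarks. At small $Q$ even this drops out, and $R=\bar\sigma_{WW}/\bar\sigma_{\ell\ell}$ for any $\hat s$. Equation (17) therefore also covers the quasi-real region, where its error is the one bounded above.

The size of the virtuality correction can be found explicitly for $M\gg m,Q$. The regions $z\to0$ and $\bar z\to0$ then dominate $\sigma^*_{WW}$ and contribute equally. In the first, $dz\,d\varphi=2d^2p/M^2$, and Eq. (15) gives

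$$z\bar z\,I_{WW}\to2\left[\frac{\kappa_1^2Q^2-2m^2\kappa_1(\kappa_{1/2}-\kappa_1)}{d_1d_2}+\frac{m^2(\kappa_{1/2}^2-\kappa_1^2)}{d_2^2}\right].$$

This provides a check of the $Z$ couplings. For $s_W\to0$ we have $\kappa_{1/2}/\kappa_1\to\tfrac12$, and the expression becomes proportional to $[4(Q^2+m^2)d_2/d_1-3m^2]/d_2^2$. The numerator is the squared emission vertex of massive Yang–Mills theory [20], as it should be.

Integrating over $\mathbf p$ with a Feynman parameter, we find

$$\frac{\sigma^*_{WW}}{\sigma_\infty}\to\kappa_1^2J+\frac{m^2}{Q^2}(\kappa_{1/2}-\kappa_1)(\kappa_{1/2}+\kappa_1-2\kappa_1J),\qquad J=\int_0^1\frac{m^2\,d\xi}{m^2+\xi(1-\xi)Q^2}.\tag{18}$$

Take $Q=m_Z$ and $s_W^2=0.223$, for which $J=0.83$. The chirality average of Eq. (18) is 2.14 for up quarks and 6.72 for down quarks. The corresponding factors for wide-angle leptons are 1.11 and 1.52. A high-mass di-lepton event at this transverse momentum must therefore receive between 1.9 and 4.4 times its on-shell weight, depending on the flavor mixture. For valence quark counting the factor is 2.3. A single rescaling factor $F$ misses this enhancement, which has the sign of the effect found numerically in Ref. [10].

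We can now return to Eq. (1). If the elastic and SD acceptances $s_{\rm el}$ and $s_{\rm SD}$ are left free, the central values of the CMS simulation give

$$F=s_{\rm el}+3.39\,s_{\rm SD}+3.32\,f.$$

The measured $F$ constrains only this combination. For example, $s_{\rm el}=s_{\rm SD}=0.8$ gives a central value $f=0.18$, above the limit of Ref. [5]. Equations (6) and (17) show that the three acceptances need not be separated in order to predict the $W$-pair rate. As for the photon PDF, the model-independent content of the data is the lower bound $\mathcal L\ge\mathcal L_{\rm eff}$ of Eq. (3). An upper bound requires additional information on survival, and we do not claim to improve on LUXqed for the inclusive distribution.

The percent-level bounds above concern soft absorption and are not a total error. Equation (17) also carries the experimental uncertainty of the di-lepton spectrum and higher-order corrections. At large $Q$ it has corrections of relative order $(M^2+Q^2)/\hat s$. It does not describe DD events in which both virtualities approach $m^2$. Those events have a survival factor of order 0.1 in current models [8] and require the full matrix elements of Ref. [10]. Cuts on the $W$ decay leptons leave Eq. (6) valid, but $A$ must be recomputed with them. Finally, we have established (H) for the classes of models described above, not for full QCD, where spin-dependent rescattering could violate it.

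In summary, under (H) the survival probabilities of all processes initiated by two quasi-real photons are fixed, at given mass and rapidity, by two numbers. Lepton pairs measure the first, $S$, and the second obeys the sharp bound $|C|\le\sin(\pi S)/\pi$. Standard Model $W$ pairs are only weakly sensitive to $C$, so the survival-model dependence of their di-lepton calibration is at most about 2% for our benchmark spectrum. This compares with the 10% and 50% now assigned to the SD and DD components of the direct calculation. The larger difference between the two processes is electroweak, and Eq. (17) includes it when one photon is highly virtual. A measurement of the track-vetoed di-lepton spectrum in mass and pair transverse momentum would provide the data needed to apply it.

---

[1] ATLAS Collaboration, Phys. Lett. B **816**, 136190 (2021), arXiv:2010.04019.

[2] CMS Collaboration, JHEP **06** (2026) 187, arXiv:2601.21574.

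[3] A. Manohar, P. Nason, G. P. Salam and G. Zanderighi, arXiv:1607.04266; JHEP **12** (2017) 046, arXiv:1708.01256.

[4] CMS Collaboration, JHEP **08** (2016) 119, arXiv:1604.04464.

[5] P. Obul, M. Ababekri, S. Dulat, J. Isaacson, C. Schmidt and C.-P. Yuan, arXiv:1603.04874.

[6] L. A. Harland-Lang, V. A. Khoze and M. G. Ryskin, arXiv:1601.03772.

[7] L. A. Harland-Lang, V. A. Khoze and M. G. Ryskin, arXiv:1508.02718.

[8] L. A. Harland-Lang, M. Tasevsky, V. A. Khoze and M. G. Ryskin, arXiv:2007.12704.

[9] L. Forthomme, M. Łuszczak, W. Schäfer and A. Szczurek, arXiv:1805.07124.

[10] S. Bailey and L. A. Harland-Lang, arXiv:2201.08403.

[11] Y. Yasui, I. Watanabe, J. Kodaira and I. Endo, arXiv:hep-ph/9212312.

[12] V. A. Khoze, A. D. Martin, R. Orava and M. G. Ryskin, arXiv:hep-ph/0010163.

[13] G. Baur and L. G. Ferreira Filho, Nucl. Phys. A **518**, 786 (1990); M. Vidović, M. Greiner, C. Best and G. Soff, Phys. Rev. C **47**, 2308 (1993); N. Burmasov *et al.*, arXiv:2111.11383.

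[14] M. L. Good and W. D. Walker, Phys. Rev. **120**, 1857 (1960).

[15] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Theorem 1.14.

[16] I. F. Ginzburg, G. L. Kotkin, S. L. Panfil and V. G. Serbo, Nucl. Phys. B **228**, 285 (1983); A. Denner, S. Dittmaier and R. Schuster, Nucl. Phys. B **452**, 80 (1995).

[17] J. D. Bjorken, J. B. Kogut and D. E. Soper, Phys. Rev. D **3**, 1382 (1971).

[18] K. Peters and G. P. Vacca, Eur. Phys. J. C **30**, 345 (2003).

[19] J. Chen, T. Han and B. Tweedie, JHEP **11** (2017) 093, arXiv:1611.00788.

[20] E. A. Kuraev, L. N. Lipatov and V. S. Fadin, Sov. Phys. JETP **44**, 443 (1976).
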